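\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}

\title{The Exchange Inequality for Rooted Trail Systems, with a Solution of
the Aldous-Yu Problem on Random Eulerian Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Eulerian circuit of the bidirected torus $(\Z/N\Z)^d$ consists of $2d$
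excursions from the origin. Aldous and Yu conjectured that, for a uniform
circuit and $d\ge3$, each excursion has length either of order one or of
order $N^d$. We prove this conjecture and determine the limit law of the
long excursions: given their number, they divide the circuit according to
the uniform law on a simplex. The proof cuts the circuit at additional
roots and bounds the effect of exchanging the ends of two trails by a
probability in the uniform rooted forest. For $d=2$, we show that the
second longest excursion has tight length, so the intermediate scales
suggested by Aldous and Yu do not occur. We deduce this from an estimate
which also shows that every rotor walk on $\Z^2$ started from the uniform
spanning tree is recurrent.
\end{abstract}

\section{Introduction}\label{sec:intro}

Random Eulerian circuits appear in sequence analysis and in the study of
self-organizing walks. A string is shuffled with its counts of adjacent
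letter pairs held fixed by drawing a uniform Eulerian trail \cite{KMUW},
and a rotor walk on a finite Eulerian graph eventually repeats one circuit
forever \cite{PDDK,HLMPPW}. In both settings one would like to know what a
typical circuit looks like.

Spanning trees make circuits easy to count and to sample. The BEST theorem
\cite{AEB} encodes a circuit by the tree of its last exits together with an
ordering of the other exits at each vertex. This encoding describes any
bounded stretch of the circuit. It does not readily tell us when a circuit
that has moved far from a vertex will come back.

Aldous and Yu \cite{AldousYu} posed this problem for the torus
$\T=(\Z/N\Z)^d$ with each edge replaced by two opposite arcs. Write $n=N^d$
for the number of vertices and $m=2dn$ for the number of arcs. The visits to
the origin $o$ cut a uniform Eulerian circuit into $2d$ \emph{excursions}.
Let $e_1,\dots,e_{2d}$ be the arcs leaving $o$, and let $\ell_i$ be the
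length of the excursion that starts with $e_i$. Their conjecture is that, for
$d\ge3$ and $\omega_N\to\infty$ slowly, there is a random variable $S$ with
range $\{1,\dots,2d\}$ such that
\begin{equation}\label{eq:conj}
\big(\#\{i:\ell_i>n/\omega_N\},\ \#\{i:\ell_i<\omega_N\},\
\#\{i:\omega_N\le\ell_i\le n/\omega_N\}\big)\Longrightarrow(S,\,2d-S,\,0).
\end{equation}
We prove \eqref{eq:conj}. For $d=2$, they suggested instead that the second
largest length $\ell_{(2)}$ lives on intermediate scales, with
$\log\ell_{(2)}/\log N$ having a nondegenerate limit law. We show that this
is not the case.

To our knowledge, neither question has been settled before. The closest
results concern rotor walks started from spanning forests. Chan
\cite{Chan21} showed that, on a transient graph whose wired spanning forest
has one-ended trees, the law of the forest is preserved by an infinite rotor
walk. One-endedness limits returns from far away in that work, and it has
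the same role here. In the plane, recurrence for walks of this type is
raised in \cite{CGLL}, and Chan \cite{Chan23} proved it for a randomized
relative of the rotor walk, the horizontal-vertical walk.

The difficulty in \eqref{eq:conj} is that excursions of lengths $\sqrt n$
and $n/2$ both leave every bounded window. To tell them apart, we use
several roots, as in Zheng's proof \cite{Zheng} of the extended Aldous-Broder
theorem of \cite{HLT,FM}. There, a question about one root is answered by
enlarging the root set and summing over the orders in which a fixed forest
can be discovered. The sum depends only on which vertices belong to which
tree, and the resulting law differs from the natural forest law by a
completion weight, which is a cofactor of a matrix on the roots.

We carry the completion weight over to circuits, with the additional roots placed at
random. An excursion has length of order $n$ when it has a fair chance of
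containing such a root. The roots cut the circuit into trails, and after the
completion weight is removed, the trails can be traversed in any order
without changing the law of their last-exit forest. In this setting the sum
over discovery orders is evaluated by the classical BEST bijection, which
gives a formula resembling Zheng's algebraic identity. Comparing two orders of
traversal then gives our main tool, the \emph{exchange inequality}. It says
that the long trails are matched to their final arcs almost uniformly,
unless the forest has two large blocks.

We obtain the following results.
\begin{enumerate}
\item Theorem~\ref{thm:exchange} establishes the exchange inequality for
every root set.
\item For $d\ge3$, Theorem~\ref{thm:high} and
Proposition~\ref{prop:support} prove \eqref{eq:conj} and show that the
rescaled lengths of the long excursions are uniform on a simplex.
\item Theorem~\ref{thm:rotor} shows that the rotor walk on $\Z^2$ started
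from the uniform spanning tree is recurrent, for every rotor mechanism.
\item For $d=2$, Theorem~\ref{thm:plane} shows that $\ell_{(2)}$ converges
in law, without normalization, to a finite random variable.
\end{enumerate}

Section~\ref{sec:prelim} collects facts about rooted forests.
Section~\ref{sec:trails} evaluates the sum over discovery orders and the
completion weight, and Section~\ref{sec:exchange} proves the exchange
inequality. Sections~\ref{sec:high} and~\ref{sec:plane} treat $d\ge3$ and
$d=2$. Three auxiliary lemmas are proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

All our estimates for circuits are reduced to estimates for uniform rooted
forests. This section fixes the notation for forests and states what we need
about them.

\subsection{Forests, blocks, and determinants}

Consider a finite directed multigraph with a nonempty set $B$ of
\emph{roots}. An arc is a \emph{source arc} if its tail is a root, and a
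\emph{terminal arc} if its head is a root.

\begin{definition}[Forests and blocks]
A \emph{forest rooted at $B$} is a choice $F$ of one outgoing arc at every
nonroot, with no directed cycle. Following $F$ from a nonroot $v$ leads to a
terminal arc $z_F(v)$. The \emph{block} of a terminal arc $z$ is
$\{v:z_F(v)=z\}$. For an arc $a$, we put $z_F(a):=a$ if $a$ is terminal, and
otherwise $z_F(a):=z_F(v)$, where $v$ is the head of $a$.
\end{definition}

For a connected undirected graph with Laplacian $L$, viewed as bidirected,
the matrix-tree theorem says that the number of forests rooted at $B$ is the
principal minor $t_B:=\det L[B^c]$. For a single root, this is the number
$t$ of spanning trees. We write $G_B:=L[B^c]^{-1}$, extended by zero to the
rows and columns in $B$. The formulas of Jacobi and Hadamard give, for
$o\in B$,
\begin{equation}\label{eq:hadamard}
t_B/t=\det G_{\{o\}}[B\setminus\{o\}]
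\le\prod_{b\in B\setminus\{o\}}G_{\{o\}}(b,b).
\end{equation}

\begin{lemma}[Arc probabilities]\label{lem:det}
Let $(x_1,x_1'),\dots,(x_j,x_j')$ be arcs whose tails are distinct nonroots.
The uniform forest rooted at $B$ contains all of them with probability
$\det\big(G_B(x_p,x_q)-G_B(x_p',x_q)\big)_{p,q\le j}$.
\end{lemma}

\subsection{Green functions and large blocks}

Distances are graph distances, $|x|$ is the Euclidean norm, and
$Q_r:=[-r,r]^d\cap\Z^d$. We identify bounded parts of $\Z^d$ with their
images in $\T$. Let $g_N$ be the function on $\T$ with sum zero and
$Lg_N=\mathbf 1_{\{o\}}-1/n$, so that
\begin{equation}\label{eq:green}
G_{\{o\}}(x,y)=g_N(x-y)-g_N(x)-g_N(y)+g_N(o).
\end{equation}
For $d\ge3$, let $g$ be the function on $\Z^d$ that vanishes at infinity and
satisfies $Lg=\mathbf 1_{\{o\}}$.

\begin{lemma}[Green function of the torus]\label{lem:green}
For $d\ge2$ and fixed $x,y$, the value $G_{\{o\}}(x,y)$ converges as
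$N\to\infty$. For $d\ge3$, the functions $g_N$ are uniformly bounded,
$g_N(x)\to g(x)$ for fixed $x$, and $g_N(x_N)\to0$ whenever the distance
from $o$ to $x_N$ tends to infinity.
\end{lemma}

We use three published results on uniform spanning trees; see also
\cite{LyonsPeres}.
\begin{itemize}
\item[(S1)] In a finite connected graph, the probability that the uniform
spanning tree contains a given set of edges is the corresponding principal
minor of the transfer current matrix \cite{BP}.
\item[(S2)] The uniform spanning trees of free boxes and of wired boxes in
$\Z^2$ have the same local limit, which is almost surely a tree with one end
\cite{Pemantle}. By Rayleigh monotonicity, the uniform spanning trees of the
two-dimensional tori have this limit as well.
\item[(S3)] Suppose that an infinite connected graph has bounded degrees,
and that every finite vertex set $U$ has at least $c|U|^{\alpha}$ boundary
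edges, where $c>0$ and $\alpha>1/2$. Then every tree of its wired uniform
spanning forest has one end, almost surely \cite{LMS}.
\end{itemize}

For $B\subseteq\T$ and $K\ge1$, let $\delta_K(B)$ be the probability that,
in the uniform forest rooted at $B$, two different blocks contain vertices at
distance $K$ from $B$. The next lemma says that, for $d\ge3$, well separated
roots have only one large block among them.

\begin{lemma}[One large block]\label{lem:block}
Let $d\ge3$ and $k\ge0$. There are numbers $\delta_{K,k}$ with
$\lim_{K\to\infty}\delta_{K,k}=0$ such that $\delta_K(B_N)\to\delta_{K,k}$
for all sets $B_N\subseteq\T$ of $k+1$ vertices whose mutual distances tend
to infinity.
\end{lemma}

\section{Trail systems and the sum over discovery orders}\label{sec:trails}

Cutting a circuit at a set of roots produces a family of trails. We first
study such families under the uniform law, and then compute the weight that
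relates this law to the law of the circuit.

\subsection{Trail systems and their last-exit forests}

In this subsection, $H$ is a finite directed multigraph with root set $B$, in
which every nonroot $v$ has in-degree and out-degree equal to $d_v\ge1$.
Consequently, there are as many source arcs as terminal arcs.

\begin{definition}[Trail systems and schedules]
A \emph{trail system} is a partition of the arcs of $H$ into trails, each of
which starts and ends at a root and meets no root in between. A
\emph{schedule} is a rule that, given the initial segments of the trails
traversed so far, selects an unfinished trail to be advanced by one arc.
Trails are named by their source arcs.
\end{definition}

Traversing a trail system by a schedule orders the outgoing arcs at every
nonroot. If the last exit from $v$ leads to a nonroot $v'$, then the same
trail leaves $v'$ later. Hence the last exits form a forest, the
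\emph{last-exit forest}. Reading the traversal backwards discovers the
nonroots in an order $\tau$ in which parents precede children. Let
$\nu(F,\tau)$ count the trail systems with last-exit forest $F$ and discovery
order $\tau$. These numbers depend on the forest and on the schedule, but
their sum does not.

\begin{proposition}[Order mass]\label{prop:mass}
For every schedule, recording the orders of the exits is a bijection from the
trail systems onto the families of orders whose last arcs form a forest. In
particular, for every forest $F$ rooted at $B$,
\begin{equation}\label{eq:mass}
\sum_\tau\nu(F,\tau)=\prod_{v\notin B}(d_v-1)!,
\end{equation}
and the last-exit forest of a uniform trail system is uniform.
\end{proposition}

\begin{proof}
We adapt the argument of \cite{AEB}. Given the orders, follow the schedule,
and let a trail standing at a nonroot take the first unused arc in the order
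there. Such an arc exists, because the vertex has had more arrivals than
departures. This procedure recovers a trail system from its orders, so the map
is injective.

Now run the procedure on any orders whose last arcs form a forest $F$. At the
end, every trail has reached a root. Thus all terminal arcs are used, and each
nonroot has had as many departures as arrivals. If a nonroot has an unused
outgoing arc, then its arc in $F$ is unused. The head of that arc is a nonroot
with an unused incoming arc, hence with an unused outgoing arc. This continues
forever, which is impossible in a forest. So every arc is used, and we have a
trail system with the given orders.
\end{proof}

Since the schedule is arbitrary, any one trail can be traversed last. The law
of its final arc can therefore be read from the blocks.

\begin{corollary}[Final arc of a trail]\label{cor:end}
Let $a$ be a source arc and $z$ a terminal arc. In a uniform trail system, the
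trail starting with $a$ ends with $z$ with probability $\pr(z_F(a)=z)$, where
$F$ is a uniform forest rooted at $B$.
\end{corollary}

\begin{proof}
Finish all other trails before starting the trail of $a$. The last exit from
each nonroot on this trail then belongs to the trail. Following last exits
therefore moves forward along the trail and leads to its final arc.
\end{proof}

\subsection{The completion weight}

We return to the torus and assume $o\in B$. For a trail system $\gamma$, let
$A_\gamma(u,v)$ be the number of its trails from $u\in B$ to $v\in B$. The
\emph{completion weight} of $\gamma$ is the principal cofactor
\[
\varphi(\gamma):=\det\big((2d\,\mathrm{Id}-A_\gamma)[B\setminus\{o\}]\big),
\]
which equals $1$ when $B=\{o\}$.

\begin{proposition}[Law of the cut circuit]\label{prop:completion}
The torus has $t\,((2d-1)!)^n$ Eulerian circuits. Cutting a uniform one at
$B$ gives the trail system $\gamma$ with probability
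\begin{equation}\label{eq:completion}
\frac{\varphi(\gamma)}{t\,((2d-1)!)^{\,n-|B|}}.
\end{equation}
\end{proposition}

\begin{proof}
Replace each trail of $\gamma$ by one arc. The circuits that give $\gamma$
correspond to the Eulerian circuits of the resulting multigraph on $B$. By the
matrix-tree theorem, this multigraph has $\varphi(\gamma)$ forests rooted at
$\{o\}$. By \eqref{eq:mass}, it has $\varphi(\gamma)((2d-1)!)^{|B|-1}$ trail
systems rooted at $\{o\}$, and the $2d$ trails of each can be joined in
$(2d-1)!$ cyclic orders. The same count on the torus itself gives the total
number of circuits.
\end{proof}

It is convenient to express the weight as a conditioning. Let $\Omega_B$ be
the set of pairs $(\gamma,\theta)$, where $\gamma$ is a trail system and
$\theta$ consists of a bijection from incoming to outgoing arcs at each root.
Joining the trails according to $\theta$ gives a family of closed trails. The
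Eulerian circuits correspond bijectively to the set $\mathcal C$ of pairs that
give a single closed trail. Under the uniform law on $\Omega_B$,
\begin{equation}\label{eq:single}
\pr(\mathcal C)=\frac{t\,((2d-1)!)^n}{t_B\,((2d-1)!)^{n-|B|}((2d)!)^{|B|}}
=\frac{t}{(2d)^{|B|}\,t_B}.
\end{equation}

\section{The exchange inequality}\label{sec:exchange}

Corollary~\ref{cor:end} gives the final arc of one trail. We need the joint
law of the final arcs of all trails that move away from the roots.

\begin{definition}[Long trails and stems]
Fix $B\subseteq\T$ and $K\ge1$. A trail is \emph{long} if it visits a vertex
at distance $K$ from $B$, and \emph{short} otherwise. The \emph{stem} of a
long trail is its initial segment up to the first such vertex. The stem of a
short trail is the whole trail.
\end{definition}

Let $\Sigma$ be the family of stems of a uniform trail system. It determines
which trails are long and which terminal arcs are \emph{free}, that is, unused
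by short trails. Let $\pi$ be the bijection that sends each long trail to its
final arc. Given $\Sigma$, let $\pi^*$ be a uniform bijection from the long
trails to the free terminal arcs.

\begin{theorem}[Exchange inequality]\label{thm:exchange}
For every root set $B$ and every $K\ge1$,
\[
\TV\big((\Sigma,\pi),(\Sigma,\pi^*)\big)\le\binom{2d|B|}{2}\,\delta_K(B).
\]
\end{theorem}

We exchange the ends of two trails while holding the others fixed. The graph
left by the other trails is hard to describe, but its uniform forest can be
realized inside the uniform forest of the torus.

\begin{proof}
\emph{Step 1: two trails.} Fix distinct source arcs $a,a'$. Let $\mathcal G$
be generated by $\Sigma$ and all trails other than those of $a$ and $a'$.
Suppose that these two trails are long, and that their stems end at $x$ and
$x'$. Let $H$ consist of the arcs in their two remainders, together with two
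new arcs from a new root to $x$ and to $x'$. The nonroots of $H$ are the
vertices outside $B$ on the remainders. The graph $H$ is determined by
$\mathcal G$, and it has two terminal arcs $z,z'$.

Appending any trail system of $H$ to the two stems gives a trail system of the
torus with the same stems and the same other trails. Hence, given
$\mathcal G$, the remainders form a uniform trail system of $H$. Let $p$ be
the conditional probability that the trail of $a$ ends with $z$. Then the
trail of $a'$ ends with $z$ with probability $1-p$. If $F'$ is a uniform
forest of $H$, two applications of Corollary~\ref{cor:end} give
\[
p=\pr(z_{F'}(x)=z\mid\mathcal G),\qquad
1-p=\pr(z_{F'}(x')=z\mid\mathcal G),
\]
and therefore
\begin{equation}\label{eq:two}
|2p-1|\le\pr\big(z_{F'}(x)\ne z_{F'}(x')\mid\mathcal G\big).
\end{equation}

\emph{Step 2: back to the torus.} Use the schedule that traverses all other
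trails, then the stems of $a$ and $a'$, then the remainder of $a$, and finally
the remainder of $a'$. Its last-exit forest $F$ is uniform by
Proposition~\ref{prop:mass}. At the nonroots of $H$, it agrees with the
last-exit forest of the two remainders. By the same proposition applied to
$H$, we may take that forest as $F'$. Thus $z_{F'}(x)=z_F(x)$ and
$z_{F'}(x')=z_F(x')$. Both $x$ and $x'$ are at distance $K$ from $B$, so
\eqref{eq:two} yields
\[
\E\big[\,|2p-1|\,;\ \text{both trails are long}\big]\le\delta_K(B).
\]
Let $\pi^{aa'}$ be $\pi$ with its values at $a$ and $a'$ exchanged if both
trails are long, and $\pi^{aa'}:=\pi$ otherwise. Given $\mathcal G$, the
exchange swaps the probabilities $p$ and $1-p$. It follows that
\begin{equation}\label{eq:swap}
\TV\big((\Sigma,\pi),(\Sigma,\pi^{aa'})\big)\le\delta_K(B).
\end{equation}

\emph{Step 3: all trails.} Condition on $\Sigma$. Every permutation of the
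long trails is a product of distinct transpositions, and permutations preserve
total variation distance. Hence any permutation moves the conditional law of
$\pi$ by at most the sum of the distances by which the transpositions move it.
The same bound holds for the average over all permutations, which is the
conditional law of $\pi^*$. We take expectations and apply \eqref{eq:swap} to
each pair among the $2d|B|$ source arcs.
\end{proof}

\section{Consequences in dimensions three and higher}\label{sec:high}

We first construct the local limit of the excursions. We then use random roots
to measure the excursions that are infinite in this limit, and finally
determine how many of them there can be.

\subsection{The local limit}\label{sec:local}

This subsection applies to all $d\ge2$. By \eqref{eq:completion}, the
excursions of a uniform circuit form a uniform trail system rooted at $\{o\}$.
Fix $K$ and use a schedule that traverses the stems first. The stems are then
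determined by the exit orders within distance $K$ of $o$. By
Proposition~\ref{prop:mass}, the last arcs of these orders come from a uniform
tree, and the other arcs are ordered uniformly and independently.
Lemmas~\ref{lem:det} and~\ref{lem:green} show that the stems converge in law.

The limits are consistent in $K$. They define $2d$ random trails from $o$ in
$\Z^d$, each of which either returns to $o$ or is infinite. Let
$\lambda_i\in\mathbb N\cup\{\infty\}$ be their lengths, and put
\[
I:=\{i:\lambda_i=\infty\},\qquad S:=|I|.
\]
Both on the torus and in the limit, let $I_K$ be the set of indices of the
excursions that reach distance $K$ from $o$. It is nonempty for large $N$, and
in the limit it decreases to $I$ as $K\to\infty$. Thus $S\ge1$. For $K\ge M$,
the stems determine $(\min(\ell_i,M))_i$, so $(\ell_i)_i$ converges in law to
$(\lambda_i)_i$.

\subsection{The lengths of the long excursions}

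\begin{theorem}[Limit law of the excursions]\label{thm:high}
Let $d\ge3$. As $N\to\infty$,
\[
(\ell_i,\ \ell_i/m)_{i\le2d}\Longrightarrow(\lambda_i,\ Y_i)_{i\le 2d}
\qquad\text{in }\big((\mathbb N\cup\{\infty\})\times[0,1]\big)^{2d},
\]
where, given $(\lambda_i)_i$, we have $Y_i=0$ for $i\notin I$, and
$(Y_i)_{i\in I}$ is uniform on the simplex
$\{y\in[0,1]^I:\sum_iy_i=1\}$. In particular, \eqref{eq:conj} holds for every
sequence $\omega_N\to\infty$ with $\omega_N\le\sqrt n$.
\end{theorem}

\begin{proof}
We compute mixed moments. Fix indices $i_1,\dots,i_k\in\{1,\dots,2d\}$, let
$k_i$ be the number of times $i$ occurs among them, and let $\mathcal A$ be an
event determined by $(\min(\ell_i,M))_i$. Choose arcs $f_1,\dots,f_k$
uniformly and independently of each other and of the circuit. Then
\begin{equation}\label{eq:moment}
\E\Big[\mathbf 1_{\mathcal A}\prod_i(\ell_i/m)^{k_i}\Big]
=\pr\big(\mathcal A,\ f_j\text{ lies in excursion }i_j\text{ for all }j\big).
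\end{equation}
Condition on these arcs, and let $B$ consist of $o$ and their tails. The mutual
distances of these $k+1$ vertices tend to infinity in probability. Fix
$K\ge M$ and assume that the distances exceed $2K$. Then every short trail
returns to its own root, and the stems starting at $o$ are the stems of the
excursions.

\emph{Step 1: replacing $\pi$ by $\pi^*$.} Take $(\gamma,\theta)$ uniform in
$\Omega_B$. Starting from a free terminal arc $z$, apply $\theta$ to obtain a
source arc. If its trail is short, follow the trail and apply $\theta$ again.
No source arc is repeated, since $\theta$ is injective and $z$ ends no short
trail. So we arrive at a long trail $\psi(z)$. We call the list of source arcs
met, including that of $\psi(z)$, a \emph{passage}. Each passage takes place at
one root. The passages and the bijection $\psi$ are determined by
$(\Sigma,\theta)$.

The event $\mathcal C$ occurs exactly when every source arc lies in a passage
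and $\psi\circ\pi$ is a single cycle. This cycle then gives the order of the
passages along the circuit. In particular, $\mathcal C$ is determined by
$(\Sigma,\theta,\pi)$. By \eqref{eq:single}, \eqref{eq:hadamard},
\eqref{eq:green} and Lemma~\ref{lem:green}, its probability is at least a
constant $c(d,k)>0$. Since $\theta$ is independent of $\gamma$,
Theorem~\ref{thm:exchange} shows that replacing $\pi$ by $\pi^*$ changes the
law of $(\Sigma,\theta,\pi)$ given $\mathcal C$ by at most
$C(d,k)\,\delta_K(B)$ in total variation.

\emph{Step 2: counting cyclic orders.} After the replacement, the passages are
in uniform cyclic order, given $(\Sigma,\theta)$ and $\mathcal C$. There is one
passage at $o$ for each $i\in I_K$, namely the one ending with $e_i$. The arcs
$f_j$ lie in $k$ distinct passages at the other roots. The arc $f_j$ belongs to
excursion $i$ exactly when the last passage at $o$ before it ends with $e_i$.

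Put $s:=|I_K|$. These $s+k$ passages have $(s+k-1)!$ equally likely cyclic
orders. If all $i_j$ lie in $I_K$, then $(s-1)!\prod_ik_i!$ of the orders put
each $f_j$ into excursion $i_j$. The conditional probability of this event is
therefore $D(I_K)$, where
\[
D(J):=\mathbf 1(i_1,\dots,i_k\in J)\,
\frac{(|J|-1)!\,\prod_ik_i!}{(|J|+k-1)!}.
\]

\emph{Step 3: passing to the limit.} The variable
$\mathbf 1_{\mathcal A}D(I_K)$ is a function of $\Sigma$ with values in
$[0,1]$, so undoing the replacement in its expectation costs at most
$C(d,k)\,\delta_K(B)$ again. Averaging over $f_1,\dots,f_k$ and using
\eqref{eq:moment} and Lemma~\ref{lem:block}, we obtain
\[
\limsup_{N\to\infty}\Big|\E\Big[\mathbf 1_{\mathcal A}\prod_i(\ell_i/m)^{k_i}\Big]
-\E\big[\mathbf 1_{\mathcal A}D(I_K)\big]\Big|\le2C(d,k)\,\delta_{K,k}.
\]
As $N\to\infty$ and then $K\to\infty$, the second expectation tends to
$\E[\mathbf 1_{\mathcal A}D(I)]$, with $\mathcal A$ evaluated at
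$(\lambda_i)_i$. Now $D(I)$ is the moment of $\prod_iy_i^{k_i}$ under the
uniform law on the simplex indexed by $I$. The test functions we have used span
a dense subspace of the continuous functions, which proves the convergence.

Finally, realize the convergence almost surely. Then either $\ell_i$ is
eventually constant, or $\ell_i/m\to Y_i>0$. This gives \eqref{eq:conj}.
\end{proof}

\subsection{The number of long excursions}

It remains to check that $S$ has the conjectured range. Here we take two boxes
as the root set.

\begin{proposition}[Range of $S$]\label{prop:support}
For $d\ge3$ and $1\le s\le2d$, we have $\pr(S=s)>0$.
\end{proposition}

\begin{proof}
For $U\subseteq Q_r$, let $\partial U$ be the set of edges between $U$ and
$Q_r\setminus U$. The isoperimetric inequality for boxes \cite{BL} states that
$|\partial U|\ge c_d\min(|U|,|Q_r\setminus U|)^{1-1/d}$. Hence there is
$\kappa=\kappa(d)$ such that $|\partial U|<2d$ forces this minimum to be at most
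$\kappa$.

\emph{Step 1: many crossing trails.} Let $Q:=Q_r$, let $Q'$ be its translate by
$(\lfloor N/2\rfloor,0,\dots,0)$, and take a uniform trail system rooted at
$B:=Q\cup Q'$. Let $h$ be $0$ on $Q$, $1$ on $Q'$, and harmonic elsewhere. By
Wilson's algorithm \cite{LyonsPeres}, $h(y)$ is the probability that the uniform
forest leads from $y$ to $Q'$. By Corollary~\ref{cor:end}, the expected number
of trails from $Q$ to $Q'$ is
$\sum_{x\in Q}\sum_{y\sim x}h(y)=h^{\top}Lh$.

Let $\mu$ be the uniform distribution on $Q'$ minus that on $Q$. Since
$\mu^{\top}h=1$, the Cauchy-Schwarz inequality and Lemma~\ref{lem:green} give
\[
\frac1{h^{\top}Lh}\le\sum_{x,y}\mu(x)\mu(y)g_N(x-y)
\longrightarrow\frac{2}{|Q|^2}\sum_{x,y\in Q}g(x-y).
\]
The right side tends to zero as $r\to\infty$. Fix $r\ge\kappa$ such that the
expected number of crossing trails is at least $4d(\kappa+2d)$ for large $N$.
Each vertex of $Q$ starts at most $2d$ of them. So, with probability bounded
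below in $N$, the set $X$ of their starting vertices has at least $\kappa+2d$
elements.

\emph{Step 2: joining the trails.} Suppose this happens, and let
$o\in U\subseteq Q$. If $|U|\le\kappa$, then each of the $2d$ coordinate rays
from $o$ leaves $U$ inside $Q$. If $|Q\setminus U|\le\kappa$, then
$|U\cap X|\ge2d$. In all cases, $|\partial U|+|U\cap X|\ge2d$. By the max-flow
min-cut theorem, $Q$ contains $2d$ edge-disjoint simple paths from $o$ to
distinct vertices of $X$, one starting with each $e_i$.

For $i\le s$, join the path starting with $e_i$ to a crossing trail. For $i>s$,
join $e_i$ to its reverse. Replace each of these joined trails, and each
remaining trail of the system, by one arc. The resulting multigraph on $B$ is
balanced. It is also connected: every edge of $Q\setminus\{o\}$ and of $Q'$
keeps at least one of its arcs, the reverse of $e_1$ remains, and there is an
arc from $o$ to $Q'$. Hence it has an Eulerian circuit.

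We have found a choice of $\theta$ giving a circuit in which the first $s$
excursions reach $Q'$ and the others have length two. The number of choices of
$\theta$ does not depend on $N$. Thus such circuits form a fraction of
$\Omega_B$, and therefore of $\mathcal C$, that is bounded below. Letting
$N\to\infty$ and then $K\to\infty$ gives $\pr(I=\{1,\dots,s\})>0$.
\end{proof}

\section{Consequences in dimension two}\label{sec:plane}

In the plane, the probability \eqref{eq:single} tends to zero for distant
roots, and the preceding proof does not apply. We instead use one additional
root to turn a second long excursion into the escape of a rotor walk.

\subsection{Recurrence of the rotor walk}

A \emph{mechanism} assigns to each vertex $x$ a cyclic permutation $\sigma_x$ of
its four outgoing arcs. A \emph{configuration} $\rho$ assigns to $x$ one of these
arcs. A \emph{rotor walk} at $x$ replaces $\rho(x)$ by $\sigma_x\rho(x)$ and then
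moves along the new arc. We use two more published facts.
\begin{itemize}
\item[(R1)] On a finite connected graph with root set $B$, fix a mechanism and a
starting vertex. Running the rotor walk until it reaches $B$ permutes the forests
rooted at $B$ \cite{HLMPPW}.
\item[(R2)] The potential kernel $\mathfrak a\ge0$ of $\Z^2$, normalized by
$\mathfrak a(o)=0$ and $L\mathfrak a=-\mathbf 1_{\{o\}}$, equals $1/4$ at the
neighbors of $o$ and satisfies
$\mathfrak a(x)=\frac1{2\pi}\log|x|+c+O(|x|^{-2})$ \cite{LawlerLimic}.
\end{itemize}

The next proof uses the weight identity of Holroyd and Propp \cite{HP}, in the
spirit of \cite{Chan23}. We apply it to a convex function of the potential
kernel, chosen so that the fluctuations of the weight are smaller than the change
caused by an escape.

\begin{proposition}[Visits before leaving a domain]\label{prop:wired}
There is an absolute constant $C$ and, for every $M\ge1$, a radius $R_M$ with the
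following property. Let $D\subset\Z^2$ be finite and contain $\{|x|\le R_M\}$. For
every mechanism, the rotor walk from $o$, started from the uniform forest rooted at
$D^c$, visits $o$ at most $M$ times before leaving $D$ with probability at most
$C/M$.
\end{proposition}

\begin{proof}
\emph{Step 1: the weight identity.} Put
$f:=\max\{M-\log(1+\mathfrak a),\,0\}$. Write $\nabla f(x,y):=f(y)-f(x)$ for an
arc $(x,y)$, and let $\Delta f(x)$ be the average of $\nabla f$ over the arcs
leaving $x$. Since $f$ is a convex function of $\mathfrak a$, Jensen's inequality
gives $\Delta f\ge0$ off $o$. Moreover, $f(o)=M$ and $\Delta f(o)\ge-1/4$.

Let $\jb x:=2+|x|$ and $h(x):=1/(\jb x\log\jb x)$. By (R2), we have
$|\nabla f|\le Ch(x)$ on the arcs leaving $x$. For a suitable $R=\exp(Ce^M)$, the
function $f$ vanishes at every $x$ with $|x|>R$ and at its neighbors. We take
$R_M:=3R$.

The values $\nabla f-\Delta f(x)$ sum to zero over the arcs leaving $x$. Hence there
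is a function $w$ on these arcs, zero on one of them, such that
\[
w(\sigma_xa)-w(a)=\nabla f(\sigma_xa)-\Delta f(x).
\]
It satisfies $|w|\le Ch(x)$, and it vanishes for $|x|>R$. Put
$\xi(\rho):=\sum_xw(\rho(x))$. Let $\rho_0$ be the initial configuration, $\rho_1$
the configuration when the walk leaves $D$, and $u(x)$ the number of visits to $x\in D$
until then. Summing the last display over the steps gives
\[
-M=\sum_{x\in D}u(x)\Delta f(x)+\xi(\rho_1)-\xi(\rho_0)
\ge-\tfrac14u(o)+\xi(\rho_1)-\xi(\rho_0).
\]
Thus $u(o)\le M$ implies $\xi(\rho_0)-\xi(\rho_1)\ge3M/4$. By (R1), $\rho_0$ and
$\rho_1$ have the same law, so Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\pr(u(o)\le M)\le CM^{-2}\Var\xi(\rho_0).
\end{equation}

\emph{Step 2: the variance.} Write $G:=G_{D^c}$. If $Z_y$ is the first vertex outside
$D$ of a simple random walk from $y$, then
$G(x,y)=\E\,\mathfrak a(Z_y-x)-\mathfrak a(y-x)$ for $x\in D$, since both sides solve
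the same Dirichlet problem in $y$. For $|x|,|y|\le R$, we have $|Z_y-x|\ge|y-x|$. So
(R2) gives $|G(x,y)-G(x',y)|\le C/\jb{x-y}$ for every neighbor $x'$ of $x$. By
Lemma~\ref{lem:det}, the indicators of the arcs $(x,x')$ and $(y,y')$, for $x\ne y$,
have covariance
\[
-\big(G(x,y)-G(x',y)\big)\big(G(y,x)-G(y',x)\big)=O(\jb{x-y}^{-2}).
\]
Including the terms $x=y$, we obtain
\[
\Var\xi(\rho_0)\le C\sum_{|x|\le R}h(x)\sum_{|y|\le|x|}\frac{h(y)}{\jb{x-y}^2}.
\]
In the inner sum, the terms with $|y|\ge|x|/2$ contribute at most
$Ch(x)\log\jb x=C/\jb x$. The others contribute at most
$C\jb x^{-2}\sum_{|y|\le|x|}\jb y^{-1}\le C/\jb x$. Therefore
\[
\Var\xi(\rho_0)\le C\sum_{|x|\le R}\frac1{\jb x^2\log\jb x}\le C\log\log R\le CM,
\]
and \eqref{eq:cheb} gives the claim.
\end{proof}

Let $F_\infty$ be the uniform spanning tree of $\Z^2$, oriented towards its end. The
\emph{descendants} of $x$ are the vertices, including $x$, from which the arcs lead to
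$x$. Let $\varepsilon_M(r)$ be the probability that some vertex with $|x|\le R_M$ has a
descendant outside $Q_r$ in $F_\infty$. Since the tree has one end,
$\varepsilon_M(r)\to0$ as $r\to\infty$.

\begin{lemma}[Visits before leaving a box]\label{lem:transfer}
Let $F_N$ be the uniform forest on $Q_N$ rooted at its complement, or the uniform
spanning tree of $\T$ rooted at a vertex $b_N$ whose distance from $o$ tends to
infinity. Let $p_N(M,r)$ be the maximum, over mechanisms, of the probability that the
rotor walk from $o$ started from $F_N$ visits $o$ at most $M$ times before leaving
$Q_r$. Then $F_N$ converges locally to $F_\infty$, and
\[
\limsup_{N\to\infty}p_N(M,r)\le C/M+\varepsilon_M(r).
\]
\end{lemma}

\begin{proof}
By (S2), every subsequential local limit of $F_N$ is an orientation of the uniform
spanning tree of $\Z^2$ with one outgoing arc at each vertex. Following the arcs gives an
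infinite simple path, so they point towards the unique end. This proves the convergence.

For large $N$, let $D\subseteq Q_r$ be the set of vertices all of whose descendants in
$F_N$ lie in $Q_r$. Its complement is the union of the paths of $F_N$ that start outside
$Q_r$. Given these paths, every forest rooted at $D^c$ completes them, so the restriction
of $F_N$ to $D$ is uniform. The walk leaves $D$ no later than it leaves $Q_r$. Hence
Proposition~\ref{prop:wired} applies unless $D$ misses a vertex with $|x|\le R_M$. That
event depends only on the arcs leaving the vertices of $Q_{r+1}$ when $r\ge R_M$, and is
certain otherwise, so its probability tends to $\varepsilon_M(r)$.
\end{proof}

\begin{theorem}[Recurrence]\label{thm:rotor}
For every mechanism on $\Z^2$, the rotor walk from $o$ started from $F_\infty$ visits
every vertex infinitely often, almost surely.
\end{theorem}

\begin{proof}
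The event in Lemma~\ref{lem:transfer} is local, so the bound passes to $F_\infty$.
Letting $r\to\infty$, the total number of visits to $o$ is at most $M$ with probability
at most $C/M$. Hence it is almost surely infinite. If a rotor walk visits a vertex
infinitely often, then it visits each neighbor infinitely often.
\end{proof}

\subsection{The second longest excursion}

\begin{theorem}[One long excursion]\label{thm:plane}
For $d=2$, we have $S=1$ almost surely. Consequently, $\ell_{(2)}$ converges in law to a
finite random variable, and $\log\ell_{(2)}/\log N\to0$ in probability.
\end{theorem}

\begin{proof}
Fix $M$ and $r$, and put $K:=2r+1$. The longest excursion has at least $m/4=n$ arcs, so it
visits at least $n/4$ vertices. If $|I_K|\ge2$, some other excursion reaches distance $K$.
Therefore
\begin{equation}\label{eq:average}
\pr(|I_K|\ge2)\le\frac4n\sum_{b\in\T}\sum_{i\ne j}
\pr(\text{excursion $i$ visits $b$, and }j\in I_K).
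\end{equation}
Fix $i\ne j$ and $b$ at distance greater than $K$ from $o$, and cut the circuit at
$B:=\{o,b\}$. On the event in \eqref{eq:average}, the trail of $e_i$ ends at $b$ and the
trail of $e_j$ leaves $Q_r$. We count the trail systems with these two properties, using a
schedule that traverses the trail of $e_i$ first and that of $e_j$ second.

An order of the exits at a vertex is the same as a cyclic permutation together with a last
arc. By Proposition~\ref{prop:mass}, trail systems thus correspond to pairs $(\sigma,F)$,
where $\sigma$ is one of the $6^{n-2}$ mechanisms on $B^c$ and $F$ is a forest rooted at
$B$. The trails are successive rotor walks with initial configuration $F$.

Fix $\sigma$, and let $F'$ be the configuration after the trail of $e_i$. By (R1), $F'$ is
a forest and determines $F$. If that trail ends at $b$, then $F'$ leads from the head of
$e_i$ to $b$, as in Corollary~\ref{cor:end}. Hence $F'\cup\{e_i\}$ is a spanning tree with
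the single root $b$. Choose $\sigma_o$ with $\sigma_oe_i=e_j$. The trail of $e_j$ is then
the beginning of the rotor walk from $o$ started from this tree. If it leaves $Q_r$, the walk
does so after only one visit to $o$.

The number of trail systems in question is therefore at most $6^{n-2}\,t\,p_N(M,r)$, with
$p_N$ taken for the root $b$. With two roots, the completion weight is at most $4$. By
\eqref{eq:completion}, the probability in \eqref{eq:average} is at most $4p_N(M,r)$.

The vertices within distance $\sqrt N$ of $o$ contribute $o(1)$ to \eqref{eq:average}.
Applying Lemma~\ref{lem:transfer} to the worst of the remaining vertices, we obtain
\[
\pr(S\ge2)\le\lim_{N\to\infty}\pr(|I_K|\ge2)\le192\big(C/M+\varepsilon_M(r)\big).
\]
Let $r\to\infty$ and then $M\to\infty$. This gives $S=1$, and the other claims follow from
the convergence of $(\ell_i)_i$ in Section~\ref{sec:local}.
\end{proof}

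\section{Discussion}

Cutting a circuit at additional roots converts questions about its global order into
questions about a uniform forest. On the torus, this shows that no dimension $d\ge2$ has
excursions of intermediate length. What changes with the dimension is the number of long
excursions. We leave three questions open.

First, we have determined the range of $S$ for $d\ge3$, but we have no closed form for its
law. The probability of each finite excursion is a finite sum of the determinants in
Lemma~\ref{lem:det}, whereas the law of $S$ involves infinitely many of them.

Second, Theorem~\ref{thm:plane} does not give the tail of the limit of $\ell_{(2)}$. The
radius $R_M$ in Proposition~\ref{prop:wired} is doubly exponential in $M$, so a polynomial
bound would need a different argument.

Third, the exchange inequality uses the randomness of the exit orders. We do not know
whether Theorem~\ref{thm:high} remains true when the mechanism is fixed and only the
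spanning tree is random.

\appendix
\section{Proofs of the auxiliary lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Delete all arcs leaving $x_p$ other than $(x_p,x_p')$, for each $p$. By the directed
matrix-tree theorem, the forests containing the given arcs are counted by the determinant of
$L[B^c]$ with each row $x_p$ replaced by the restriction of
$\mathbf 1_{\{x_p\}}-\mathbf 1_{\{x_p'\}}$ to $B^c$. Multiplying this matrix on the right by
$L[B^c]^{-1}$ divides the determinant by $t_B$. The product is the identity matrix with each
row $x_p$ replaced by $G_B(x_p,\cdot)-G_B(x_p',\cdot)$, and its determinant is the stated
one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
With $\chi(\zeta):=2\sum_j(1-\cos\zeta_j)$, we have
$g_N(x)=n^{-1}\sum_{\zeta\ne0}e^{\mathrm i\zeta\cdot x}/\chi(\zeta)$, where $\zeta$ ranges
over $(2\pi/N)\Z^d\cap(-\pi,\pi]^d$. Thus $g_N(o)-g_N(x)$ is a Riemann sum of a bounded
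function that is continuous off zero. It converges, and \eqref{eq:green} gives the first
claim.

For $d\ge3$, the frequencies with $|\zeta|<\eta$ contribute $O(\eta^{d-2})$, uniformly in
$N$ and $x$. This gives the uniform bound and the convergence to the Fourier integral for
$g(x)$. It also shows that, for every $\eta>0$, there is a trigonometric polynomial $P$ with
$\limsup_Nn^{-1}\sum_{\zeta\ne0}|1/\chi(\zeta)-P(\zeta)|\le\eta$. The discrete Fourier
coefficients of $P$ vanish beyond a bounded distance from $o$. Hence
$\limsup_N|g_N(x_N)|\le\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $W$ consist of $k+1$ copies of $\Z^d$ with their origins identified to one vertex $*$.
The uniform forest rooted at $B_N$ is the uniform spanning tree of the torus with $B_N$
identified to one vertex. Around this vertex, the graph agrees with $W$ on larger and larger
balls. We claim that the tree converges locally to the wired uniform spanning forest of $W$.
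By (S1), it suffices to compare transfer currents.

In a finite graph, let $\Gamma$ be a symmetric matrix with $L\Gamma\mu=\mu$ for every vector
$\mu$ with sum zero. After a set $B$ is identified, the potential of a unit current from $x$
to $y$ is $\Gamma(\mathbf 1_{\{x\}}-\mathbf 1_{\{y\}}-\beta)$. Here $\beta$ is the vector
supported on $B$, with sum zero, that makes the potential constant on $B$. The transfer
current between two edges is therefore a continuous function of the entries of $\Gamma$ on $B$
and the four endpoints, near any $\Gamma$ for which $\Gamma[B]$ is positive definite.

For the torus, take $\Gamma(x,y)=g_N(x-y)$. For the wired exhaustion of $W$, take $k+1$ large
boxes with a common wired boundary vertex, let $B$ be the set of their centers, and let
$\Gamma$ be the Green function vanishing at the boundary vertex. In both cases, using
Lemma~\ref{lem:green} in the first, the entries converge to $g(x-y)$ near the same root and to
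zero near different roots. The limit of $\Gamma[B]$ is $g(o)\,\mathrm{Id}$, which proves the
claim.

Two blocks reach distance $K$ exactly when the tree contains two paths from $*$ to distance
$K$ with different first edges. This is a local event, so $\delta_K(B_N)$ converges to its
probability $\delta_{K,k}$ in the wired forest of $W$. As $K\to\infty$, these events decrease
to an event on which the tree of $*$ has at least two ends. Adding the isoperimetric
inequalities of the copies of $\Z^d$ shows that $W$ satisfies the hypothesis of (S3) with
$\alpha=1-1/d>1/2$. Hence $\delta_{K,k}\to0$.
\end{proof}

\end{document}
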